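\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue!45!black]{hyperref}
\usepackage{xcolor}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Eval}{Eval}
\DeclareMathOperator{\st}{st}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}

\title{Connected Envy-Free Cake Cutting with Nearly Proportional\\ Shares and Polynomially Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

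\begin{document}
\maketitle

\begin{abstract}
\noindent
No finite protocol can divide a whole cake without envy among three or more agents if each must receive a single interval. Segal-Halevi, Hassidim and Aumann showed that discarding some cake removes this obstacle, and asked whether each of the $n$ agents can still obtain her proportional share $1/n$. Their protocol guarantees $1/2^{n-1}$. Aziz and Mackenzie raised the guarantee to $1/(3n)$.

We show that every fraction of the proportional share below one is attainable, and with polynomially many queries. For each fixed $\eps>0$, our deterministic protocol has the following guarantees for all nonnegative, additive, nonatomic valuations:
\begin{itemize}
\item Each agent receives one interval, and the allocation is exactly envy-free.
\item Each agent values her interval at least $(1-\eps)/n$.
\item The number of Robertson--Webb queries is polynomial in $n$.
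\end{itemize}
No protocol can guarantee more than $1/n$. The degree of our polynomial is $O(\eps^{-1}\log(2/\eps))$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a strip of land or a period of time is shared, many small fragments are a poor substitute for one unbroken piece. We would therefore like each agent to receive an interval. We would also like the division to be \emph{envy-free}, so that nobody would rather have another agent's interval, and \emph{proportional}, so that each of the $n$ agents receives at least $1/n$ of her value of the whole resource.

The resource is the cake $[0,1]$. A protocol discovers the agents' valuations through Robertson--Webb queries~\cite{RW}, which ask for the value of an interval or for an endpoint giving a stated value. A division of the whole cake with all three properties always exists~\cite{Str80,Woodall}. For $n\ge3$, however, Stromquist proved that no finite protocol always finds one~\cite{Str08}.

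Segal-Halevi, Hassidim and Aumann~\cite{SHA} proposed keeping connectivity and exact envy-freeness while allowing cake to be discarded. Giving everyone nothing is then envy-free, so the problem is to guarantee a large share. They obtained $1/2^{n-1}$ with $O(n2^n)$ queries, as well as $1/3$ for three agents and $1/7$ for four, and asked whether $1/n$ is possible in general. Aziz and Mackenzie~\cite{AM} obtained $1/(3n)$ with $n^{O(n)}$ queries. The expensive part of their protocol trims given pieces until they can be assigned without envy. Ye and Bai~\cite{YB} reduced the cost of trimming to a single exponential, and Aziz~\cite{Aziz} recently made it polynomial. Faster trimming does not improve the share, and we know of no published guarantee above $1/(3n)$ for large $n$. This leaves the question of how much of the proportional share an efficient protocol can secure.

\bigskip
\noindent\textbf{Our Contribution.} We show that it can secure all but an arbitrarily small fraction.

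\begin{maintheorem}[Nearly proportional connected envy-free division]\label{thm:main}
There is a deterministic protocol that, for every $n\ge2$, every $\eps\in(0,1)$ and every profile of nonnegative, additive, nonatomic valuations with total value one, returns disjoint intervals $X_1,\ldots,X_n$ satisfying
\[
 v_i(X_i)\ge v_i(X_j)\quad\text{and}\quad v_i(X_i)\ge\frac{1-\eps}{n}\qquad(i,j\in[n]).
\]
It uses $(n/\eps)^{O(L)}$ Robertson--Webb queries, where $L=O(\min\{n,\ \eps^{-1}\log(2/\eps)\})$.
\end{maintheorem}

The bound is polynomial in $n$ for fixed $\eps$, and polynomial in $1/\eps$ for fixed $n$. Identical agents cannot all receive more than $1/n$. Thus the supremum of the constants $c$ for which polynomially many queries guarantee a share $c/n$ is exactly one.

\begin{remark}[Intervals of value zero]
We first assume that the agents are \emph{hungry}: every interval of positive length has positive value to each of them. Appendix~\ref{app:zero} removes this assumption, whichever valid answers are given to cut queries.
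\end{remark}

\paragraph{Relation to earlier protocols.}
Aziz and Mackenzie offer the unallocated gaps to one agent after another. There can be as many gaps as pieces, so this method loses a constant factor. To avoid the loss, almost all pieces must fit closely together. A grid of queries gives a closely fitting division with very little envy~\cite{BN}, but trimming away that envy can be ruinous. One agent's small loss may force a larger trim of a second agent's piece, which forces a still larger trim of a third. Nothing bounds the amplification at any step.

Our new ingredient is a structure that we call a \emph{ladder}. It divides the cake into about $(1+\eps/5)n$ windows, and offers several overlapping versions of a piece in each window. These versions are trimmed together through $L$ prescribed sizes. The surplus of windows ensures that a large loss can pass down one size only if the set of affected agents contracts by a constant factor. After $L$ sizes, only a small fraction of the agents remain affected, and the method of Aziz and Mackenzie can serve them. A fixed-point argument shows that a ladder can always be found in a table obtained by $L$ rounds of queries, regardless of the amplification.

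Several tools come from earlier work. Exact trimming uses Aziz's method of filtering candidate assignments with a shared table~\cite{Aziz}; we prove the version we need but claim no novelty for it. It computes an equilibrium of the assignment markets studied by Demange and Gale~\cite{DG} and Alaei, Jain and Malekian~\cite{AJM}. Our last step is the argument of the Connected Pieces Protocol~\cite{AM}. Fixed points whose preference graphs have a Hall surplus appear in the work of Woodall~\cite{Woodall} and Meunier and Su~\cite{MS19}. That such a surplus limits the length of alternating paths is familiar from matching algorithms~\cite{Motwani}.

\paragraph{Scope and related guarantees.}
Theorem~\ref{thm:main} does not reach the exact share $1/n$ requested in~\cite{SHA}. It bounds queries only: the computation between them includes an exhaustive search. Other relaxations of Stromquist's problem give up different properties. With disconnected shares, $O(n^6\log n)$ queries divide the whole cake without envy~\cite{Aziz}. With additive envy $\eps$, a complete connected division needs only $O(n/\eps)$ queries~\cite{BN}, and a polynomial dependence on $1/\eps$ is necessary from seven agents onwards~\cite{MS26}.

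Section~\ref{sec:model} fixes the model, and Section~\ref{sec:local} states the guarantees of three procedures. Section~\ref{sec:assembly} derives the allocation from them. The procedures are constructed in Sections~\ref{sec:ladder} and~\ref{sec:trim}, and their costs are added in Section~\ref{sec:cost}.

\section{The query model}\label{sec:model}

\subsection{Cake, values and allocations}

Each valuation $v_i$ is a nonatomic Borel probability measure on $[0,1]$. Points have no value, so we use closed intervals and call them \emph{disjoint} when their interiors are disjoint.

\begin{definition}[Connected allocations]
An \emph{allocation} gives the agents disjoint intervals $X_1,\ldots,X_n$, which need not cover the cake. Agent $i$'s \emph{utility} is $v_i(X_i)$. The allocation is \emph{envy-free} if $v_i(X_i)\ge v_i(X_j)$ for all $i,j$.
\end{definition}

\subsection{Queries and rays}

The query $\Eval_i(a,b)$ returns $v_i([a,b])$. For $0\le t\le v_i([a,1])$, the query $\Cut_i(a,t)$ returns some $b\ge a$ with $v_i([a,b])=t$. Answers are exact. Until Appendix~\ref{app:zero}, agents are hungry, so this $b$ is unique.

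We shall grow intervals in both directions from a fixed endpoint.

\begin{definition}[Rays]
A \emph{ray} is a point $a$ together with a direction. The intervals \emph{on} the rightward ray are the intervals $[a,b]$, and those on the leftward ray are the intervals $[b,a]$.
\end{definition}

The intervals on a ray are ordered by inclusion, and every hungry agent's value increases strictly along this order. A constant number of queries finds the interval on a ray with a given value $t$ to agent $i$, or shows that there is none. For a leftward ray, evaluate $[0,a]$ and then cut from $0$ at $v_i([0,a])-t$.

\paragraph{Notation.}
We write $[n]=\{1,\ldots,n\}$ and fix
\begin{equation}\label{eq:parameters}
 \gamma=\frac{\eps}{5},\qquad N=n+\lfloor\gamma n\rfloor,\qquad
 L=\min\left\{n+1,\ 1+\left\lceil\frac{\ln(1/\gamma)}{\ln(1+\gamma)}\right\rceil\right\}.
\end{equation}
Here $N$ will be the number of windows and $L$ the number of prescribed sizes.

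\section{Local guarantees}\label{sec:local}

The protocol has three parts. \emph{Ladder} decides where the pieces will lie. \emph{Trim} chooses their exact sizes and their owners. \emph{TopUp} improves the shares of the few agents whom trimming may have left with too little.

\subsection{Exact trimming}

It is useful to describe trimming without reference to intervals. A \emph{market} has $m$ agents and $p\ge m$ \emph{slots}. Every slot has a size in $[0,M]$, and is \emph{trimmed} if its size is below $M$. Agent $i$ values slot $s$ at size $t$ by $f_{is}(t)$, where $f_{is}$ is continuous and strictly increasing and $f_{is}(0)=0$. A \emph{market query} asks either for $f_{is}(t)$ or, given $\lambda\ge0$, for the \emph{mark}
\[
 g_{is}(\lambda)=\max\{t\in[0,M]:f_{is}(t)\le\lambda\}.
\]
At a size vector $x$, agent $i$ has utility $u_i=\max_s f_{is}(x_s)$ and \emph{demands} the slots attaining this maximum.

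\begin{definition}[Equilibrium]\label{def:equilibrium}
A size vector is an \emph{equilibrium} if
\begin{enumerate}[label=(E\arabic*)]
\item the agents can be assigned distinct slots that they demand;
\item for every nonempty set $B$ of trimmed slots, more than $|B|$ agents demand a slot in $B$.
\end{enumerate}
\end{definition}

The first condition gives envy-freeness, and the second prevents needless trimming. By (E2), fewer than $m$ slots are trimmed. In particular, every utility is positive.

\begin{theorem}[Trim, after Aziz~\cite{Aziz}]\label{thm:trim}
Every market has an equilibrium. A deterministic procedure finds one, with an assignment as in \textup{(E1)}, using $O(m^7p\log(2p))$ market queries.
\end{theorem}

\subsection{Ladders}

A ladder offers each agent a family of nested intervals in each of several windows. She prefers any of her own intervals to every interval, in every window, that is one step smaller.

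\begin{definition}[Ladder]\label{def:ladder}
A \emph{ladder} consists of the following data.
\begin{enumerate}[label=(L\arabic*)]
\item Disjoint intervals $W_1,\ldots,W_N$, the \emph{windows}, and intervals $C_s\subseteq W_s$ of positive length, the \emph{cores}. Every agent values the union of the cores at least $1-\gamma$.
\item A bipartite graph $G\subseteq[n]\times[N]$ in which every set $Y$ of agents has at least $(N/n)|Y|$ neighbouring windows.
\item For each edge $e=(i,s)$, a ray and intervals $P_e(1),\ldots,P_e(L)$ on it, the \emph{rungs}, with $C_s\subseteq P_e(h)\subseteq W_s$. For every edge $e=(i,s)$ and every edge $e'$,
\begin{equation}\label{eq:ladder}
 v_i(P_e(h+1))>v_i(P_{e'}(h))\qquad(1\le h<L).
\end{equation}
\end{enumerate}
\end{definition}

Taking $e'=e$ shows that the rungs of an edge are strictly nested. By (L2), every window has an edge. Edges at the same window may use different rays, and their rungs overlap. Only one interval will be allocated from any window.

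\begin{theorem}[Ladder]\label{thm:ladder}
A deterministic procedure finds a ladder using $(n/\eps)^{O(L)}$ queries.
\end{theorem}

\subsection{Topping up a group}

The last procedure works inside a region that only some agents covet. It loses a constant factor, but that factor multiplies the size of this group rather than $n$.

\begin{lemma}[TopUp, after Aziz and Mackenzie~\cite{AM}]\label{lem:topup}
Consider an envy-free allocation with positive utilities, a set $A$ of agents, and a union $H$ of $b$ disjoint intervals. Suppose that each agent outside $A$ holds an interval disjoint from $H$, and values it at least as much as each of the $b$ intervals. With $O(n^9\log n)$ queries we can find an envy-free allocation $X'$ in which no utility has fallen and
\[
 v_i(H)\le(3|A|+b)\,v_i(X'_i)\qquad(i\in A).
\]
\end{lemma}

\section{Nearly proportional allocations}\label{sec:assembly}

We now obtain the allocation of Theorem~\ref{thm:main} from these guarantees. The protocol has the following order.
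\begin{enumerate}
\item Find a ladder.
\item Regard each window as one slot, and run Trim.
\item Run TopUp for the agents who prefer some lowest rung to their own piece, using the cores of the windows trimmed below the lowest rung.
\end{enumerate}

\subsection{A market from the ladder}

We extend the rungs of each edge $e$ to intervals $P_e(t)$ on its ray, for real $t\in[0,L]$. Let $P_e(0)$ be the starting point of the ray, and let agent $1$'s value of $P_e(t)$ be linear in $t$ between consecutive integers. The intervals then grow continuously and strictly with $t$.

Window $s$ becomes a slot with sizes in $[0,L]$. An agent values it by its best version:
\[
 f_{ks}(t)=\max\{v_k(P_e(t)):e\text{ is an edge at }s\}.
\]
The maximum includes edges belonging to other agents. This defines a market. A window has at most $n$ edges, and the mark $g_{ks}(\lambda)$ is the least of the marks for those edges, so each market query costs $O(n)$ Robertson--Webb queries.

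Let $x$ be the equilibrium returned by Trim, with utilities $u_i$. If agent $i$ is assigned window $s$, give her an interval $X_i=P_e(x_s)$ attaining the maximum in $f_{is}(x_s)$. The intervals lie in distinct windows. Moreover,
\[
 v_i(X_i)=u_i,\qquad v_k(X_i)\le f_{ks}(x_s)\le u_k\quad(k\in[n]).
\]
Thus $X$ is an exactly envy-free allocation with positive utilities.

\subsection{Few agents fall below the ladder}

For $h\in[L]$, define
\[
 \lambda_i^h=\max_e v_i(P_e(h)),\qquad
 A_h=\{i:u_i<\lambda_i^h\},\qquad
 B_h=\{s:x_s<h\}.
\]
The agents in $A_h$ would prefer some rung of height $h$ to what they hold. The windows in $B_h$ have been trimmed below that height. These two kinds of loss force one another.

\begin{lemma}[Few affected agents]\label{lem:few}
Every agent who demands a window in $B_h$ belongs to $A_h$. Moreover, $|A_1|\le\gamma n$.
\end{lemma}
\begin{proof}
If $i$ demands $s\in B_h$, then $u_i=f_{is}(x_s)<f_{is}(h)\le\lambda_i^h$. This proves the first statement.

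\emph{One step up the ladder.} Suppose that $h<L$ and $A_h$ is nonempty. For $i\in A_h$ and an edge $e=(i,s)$, inequality~\eqref{eq:ladder} gives
\[
 f_{is}(x_s)\le u_i<\lambda_i^h<v_i(P_e(h+1))\le f_{is}(h+1).
\]
Hence $s\in B_{h+1}$. By (L2), $|B_{h+1}|\ge(N/n)|A_h|$. The windows in $B_{h+1}$ are trimmed, so (E2) and the first statement give
\[
 |A_{h+1}|\ge|B_{h+1}|+1\ge\frac Nn|A_h|+1.
\]
The right side is at least $|A_h|+1$. It also exceeds $(1+\gamma)|A_h|$, because $N/n>1+\gamma-1/n$ and $|A_h|\le n$.

\emph{All the steps.} If $|A_1|>\gamma n$, iteration gives both $|A_L|\ge L$ and $|A_L|>(1+\gamma)^{L-1}\gamma n$. By~\eqref{eq:parameters}, either $L=n+1$ or $(1+\gamma)^{L-1}\ge1/\gamma$. In both cases $|A_L|>n$, which is impossible.
\end{proof}

\subsection{The final shares}

\begin{theorem}[Share guarantee]\label{thm:share}
For hungry agents, the protocol returns an envy-free allocation in which every utility is at least $(1-\eps)/n$.
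\end{theorem}
\begin{proof}
Put $A=A_1$, $B=B_1$ and $H=\bigcup_{s\in B}C_s$. Each core lies in every lowest rung of its window. Consequently,
\begin{equation}\label{eq:cores}
 v_i(C_s)\le u_i\qquad\text{whenever }s\notin B\text{ or }i\notin A.
\end{equation}
Indeed, if $s\notin B$, then $v_i(C_s)\le f_{is}(1)\le f_{is}(x_s)\le u_i$. If $i\notin A$, then $v_i(C_s)\le\lambda_i^1\le u_i$.

By Lemma~\ref{lem:few}, an agent outside $A$ is assigned a window outside $B$, so her interval is disjoint from $H$. Together with~\eqref{eq:cores}, this verifies the hypotheses of Lemma~\ref{lem:topup} with $b=|B|$. Let $u'_i\ge u_i$ be the utilities in the resulting envy-free allocation.

For $i\notin A$, (L1) and~\eqref{eq:cores} give $1-\gamma\le Nu'_i$. For $i\in A$, they give
\[
 1-\gamma\le\sum_{s\notin B}v_i(C_s)+v_i(H)
 \le(N-|B|)u'_i+(3|A|+|B|)u'_i=(N+3|A|)u'_i.
\]
Since $N\le(1+\gamma)n$ and $|A|\le\gamma n$, every agent has
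\[
 u'_i\ge\frac{1-\gamma}{(1+4\gamma)n}\ge\frac{1-5\gamma}{n}=\frac{1-\eps}{n}.\qedhere
\]
\end{proof}

\section{Ladders from a finite table}\label{sec:ladder}

We prove Theorem~\ref{thm:ladder}. The procedure records a table of intervals, searches it for a weak form of a ladder, and adjusts the result. The main task is to show that the search succeeds. We do this by rounding a reference division, which the protocol never has to find.

\subsection{The grid and the table}

Put $\delta=\gamma/(9N)$. Each agent cuts the cake into $\lceil1/\delta\rceil$ intervals of equal value to her. These cuts together form the \emph{grid}. It has $K$ \emph{cells}, where
\[
 45N\le\lceil1/\delta\rceil\le K\le n\lceil1/\delta\rceil,
\]
and each cell is worth at most $\delta$ to everyone. A \emph{grid interval} is a union of one or more consecutive cells. A \emph{grid ray} starts at a grid point and points into the cake; there are $2K$ of them.

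Let $\T_1$ be the set of grid intervals. Obtain $\T_{h+1}$ from $\T_h$ as follows. For every interval $T\in\T_h$, every agent $i$ and every grid ray, add the interval on that ray worth $v_i(T)$ to $i$, if it exists. Stop at $\T_L$, and record every agent's value of every interval. Then
\begin{equation}\label{eq:table}
 |\T_L|\le K^2(1+2nK)^{L-1},
\end{equation}
and the table costs $O(n|\T_L|)$ queries, since it can be built with $O(nK)$ queries for each interval in each of $\T_1,\ldots,\T_{L-1}$ and $n$ further queries for each interval found.

\begin{definition}[Table ladder]\label{def:table-ladder}
A \emph{table ladder} consists of the following data.
\begin{enumerate}[label=(T\arabic*)]
\item Disjoint grid intervals $W_1,\ldots,W_N$ and grid intervals $C_s\subseteq W_s$, with at most $9N$ cells outside $\bigcup_sC_s$.
\item A graph $G$ satisfying (L2).
\item For each edge $e=(i,s)$, a grid ray and intervals $Q_e(h)\in\T_h$ on it, for $h\in[L]$, with $C_s\subseteq Q_e(h)\subseteq W_s$. The interval $Q_e(1)$ is longer than the shortest interval on its ray containing $C_s$. For every edge $e=(i,s)$ and every edge $e'$,
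\begin{equation}\label{eq:weak}
 v_i(Q_e(h+1))\ge v_i(Q_{e'}(h))\qquad(1\le h<L).
\end{equation}
\end{enumerate}
\end{definition}

There are finitely many choices for these data, and the recorded values suffice to test each one. If a table ladder exists, it can therefore be found without further queries.

\subsection{A reference division}

For the analysis, reparametrise the cake increasingly as $[0,K]$, with the grid points at the integers. Call an interval \emph{anchored} if at least one endpoint is an integer; single integer points are allowed. Two intervals are \emph{near} if their left endpoints differ by at most one and so do their right endpoints.

An exact envy-free division generally has no endpoint on the grid, and moving its endpoints changes who prefers which piece. We avoid moving them afterwards by building the anchored intervals into the fixed point.

\begin{lemma}[Reference division]\label{lem:reference}
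There are intervals $I_s=[\alpha_s,\beta_s]$ for $s\in[N]$, numbers $r_1,\ldots,r_n$ and a graph $G$ satisfying \textup{(L2)} with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $\alpha_1=0$, $\beta_N=K$ and $\alpha_{s+1}=\beta_s+4$. Every $I_s$ has length at least $7$.
\item For every edge $e=(i,s)$, some anchored interval $I_e$ near $I_s$ satisfies
\[
 v_i(I_e)=r_i,\qquad v_k(I_e)\le r_k\quad(k\in[n]).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Bids and anchored intervals.} For $w\in[0,2]^n$, define the \emph{bid} on an interval by
\[
 \varphi_w(I)=\max_k\bigl(v_k(I)-w_k\bigr).
\]
It is continuous in $w$ and in the endpoints, and nondecreasing under inclusion. A single point has the least possible bid, $-\min_kw_k$. Let $D(I,w)$ be the set of agents $i$ for whom some anchored interval $I'$ near $I$ satisfies
\[
 v_i(I')-w_i=\varphi_w(I')=\varphi_w(I).
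\]

This set is nonempty. For $I=[\alpha,\beta]$, start from $[\lfloor\alpha\rfloor,\lceil\beta\rceil]$ and move the right endpoint continuously to $\lfloor\beta\rfloor$. Unless the interval is now a point, next move the left endpoint to $\lceil\alpha\rceil$. Every interval encountered is anchored and near $I$. The first contains $I$, while the last is a point or is contained in $I$. One of them therefore has bid $\varphi_w(I)$, and an agent attaining that bid belongs to $D(I,w)$.

The correspondence $D$ also has a closed graph. The anchored intervals form a compact set, and all the conditions on $(I,I',w)$ are closed.

\emph{The fixed point.} Let $\ell$ range over nonnegative vectors in $\mathbb R^N$ with sum $K-4(N-1)>0$. Such a vector specifies intervals $I_s$ of lengths $\ell_s$, placed from left to right with gaps of length four. Let $z=(z_{is})$ range over matrices whose $N$ columns are probability distributions on the agents. Map $(\ell,w,z)$ to all triples $(\ell',w',z')$ in the same domain such that
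\begin{itemize}
\item $\ell'$ is supported on the indices $s$ minimising $\varphi_w(I_s)$;
\item $w'$ maximises $\sum_iw'_i\bigl(\sum_sz_{is}-N/n\bigr)$ over $[0,2]^n$;
\item column $s$ of $z'$ is supported on $D(I_s,w)$.
\end{itemize}
The domain is compact and convex. The correspondence has nonempty convex values and a closed graph. By Kakutani's theorem~\cite{Kakutani}, it has a fixed point $(\ell,w,z)$.

\emph{The graph.} The row sums of $z$ average $N/n$. If they were unequal, some agent $i$ would have row sum above $N/n$ and some agent $k$ would have row sum below it. Then $w_i=2$ and $w_k=0$, so $v_i(I')-w_i<v_k(I')-w_k$ for every interval $I'$. Agent $i$ would belong to no set $D(I_s,w)$, contradicting her positive row sum. Thus every row sum is $N/n$.

Let $G$ be the support of $z$. The rows of a set $Y$ have total $(N/n)|Y|$, and each column contributes at most one. This proves (L2).

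\emph{The common bid.} Every $I_s$ of positive length minimises the bid, by the fixed-point condition. Every $I_s$ of length zero does so too, because a point has the least possible bid. All the intervals therefore have the same bid $\varphi$. Set $r_k=w_k+\varphi$. The definition of $D$ gives (b).

\emph{The lengths.} Each gap overlaps at most five cells, and $v_k(I_s)\le r_k$ for every $s$. Hence
\[
 r_k\ge\frac{1-5N\delta}{N}\ge\frac8{9N}>8\delta\qquad(k\in[n]).
\]
Each $I_s$ is worth exactly $r_k$ to some agent $k$. An interval shorter than $7$ overlaps at most eight cells, so is worth at most $8\delta$. This proves (a).
\end{proof}

\subsection{Rounding the reference division}

Rounding an interval to the table may cause a loss that is large compared with the cells. We do not try to bound that loss. It is enough that each new layer of the table can match every value in the preceding layer.

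\begin{lemma}[The search succeeds]\label{lem:table}
A table ladder exists.
\end{lemma}
\begin{proof}
Take the data of Lemma~\ref{lem:reference}, including its graph $G$.

\emph{Windows and cores.} Put
\[
 W_s=[\lfloor\alpha_s\rfloor-1,\lceil\beta_s\rceil+1]\cap[0,K],\qquad
 C_s=[\lceil\alpha_s\rceil+2,\lfloor\beta_s\rfloor-2].
\]
The gaps of length four make the windows disjoint. Each core has positive length because $\beta_s-\alpha_s\ge7$. At most nine cells separate consecutive cores, and two lie at each end of the cake. This proves (T1).

\emph{Rungs.} For $e=(i,s)$, choose an integer endpoint of $I_e$, and take the grid ray from it on which $I_e$ lies. Let $Q_e(h)$ be the longest interval of $\T_h$ that lies on this ray and is contained in $I_e$.

Since $I_e$ is near $I_s$, it lies in $W_s$ and contains the grid interval $[\lceil\alpha_s\rceil+1,\lfloor\beta_s\rfloor-1]$. Thus $Q_e(1)$ exists and extends at least one cell beyond the core on each side. The later rungs contain $Q_e(1)$, because $\T_1\subseteq\T_h$.

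\emph{Comparison between rungs.} Fix edges $e=(i,s)$ and $e'$, and let $h<L$. By Lemma~\ref{lem:reference}(b),
\[
 v_i(Q_{e'}(h))\le v_i(I_{e'})\le r_i=v_i(I_e).
\]
The ray of $e$ therefore carries an interval worth $v_i(Q_{e'}(h))$ to $i$, and this interval lies in $I_e$. It belongs to $\T_{h+1}$ by the construction of the table. Hence $Q_e(h+1)$ contains it, which gives~\eqref{eq:weak}.
\end{proof}

It remains to make the inequalities strict. We shorten the lowest rungs and pass the resulting slack upwards.

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Build the table and find any table ladder. Keep its windows, cores, graph and rays. The cells outside the cores are worth at most $9N\delta=\gamma$ to every agent, so (L1) holds.

For $e=(i,s)$, let $P_e(1)$ be the shortest interval on its ray containing $C_s$. By (T3), it is strictly contained in $Q_e(1)$. Suppose that $h<L$ and that $P_{e'}(h)$ is strictly contained in $Q_{e'}(h)$ for every edge $e'$. For $e=(i,s)$, hungriness and~\eqref{eq:weak} give
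\[
 \max_{e'}v_i(P_{e'}(h))<\max_{e'}v_i(Q_{e'}(h))\le v_i(Q_e(h+1)).
\]
Let $P_e(h+1)$ be the interval on the ray whose value to $i$ is the average of the first and last quantities. It satisfies~\eqref{eq:ladder}, contains $P_e(h)$, and is strictly contained in $Q_e(h+1)$. Induction gives (L3).

This adjustment costs $O(n^2NL)$ queries. Since $K=O(n^2/\eps)$, the bound~\eqref{eq:table} gives a total of $(n/\eps)^{O(L)}$.
\end{proof}

\section{Exact trimming and topping up}\label{sec:trim}

Aziz~\cite{Aziz} trims $n$ pieces with $O(n^5\log n)$ queries, and also treats nonlinear assignment markets. We need spare slots, values defined by maxima, and condition (E2), so we include a proof of Theorem~\ref{thm:trim}. It follows his method. We replace his median by an upper quantile, which simplifies the test at the cost of more queries.

\subsection{Existence of an equilibrium}

\begin{lemma}\label{lem:exists}
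Every market has an equilibrium.
\end{lemma}
\begin{proof}
Put $\mu=1-1/(2m)$. Each agent $i$ chooses a probability distribution $z_i$ on the slots she demands at $x$. Slot $s$ has load $y_s=\mu\sum_iz_{is}$ and chooses $x_s\in[0,M]$ to maximise $x_s(1-y_s)$. Kakutani's theorem gives a fixed point of these choices.

The total load is below $p$, so some slot has load below one and hence size $M$. All utilities are then positive, and nobody demands a slot of size zero. A slot with load above one would have size zero, so all loads are at most one. A trimmed slot has load exactly one.

If $q$ agents demand slots in a nonempty set $B$ of trimmed slots, then $|B|\le\mu q<q$. This is (E2). A set $Y$ of agents demands at least $\mu|Y|>|Y|-1$ slots. Hall's theorem gives (E1).
\end{proof}

For the analysis, fix an equilibrium $x^*$ with utilities $u^*$ and an assignment $\sigma^*$ as in (E1). Every trimmed slot is demanded by someone, so
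\begin{equation}\label{eq:marks}
 x_s^*=\min_ig_{is}(u_i^*)\qquad(s\in[p]).
\end{equation}

\subsection{Filtering candidate assignments}

The procedure keeps a pool $\Sigma$ of injections from agents to slots. Initially the pool contains all of them. Each \emph{phase} either finds an equilibrium or discards at least half of the pool.

A phase starts with sizes $x_s^0(\sigma)=M$ for every candidate $\sigma\in\Sigma$. In rounds $t=0,\ldots,m$, it calculates the \emph{estimates}
\[
 d_i^t(\sigma)=f_{i,\sigma(i)}\bigl(x^t_{\sigma(i)}(\sigma)\bigr).
\]
For $t<m$, it next sorts agent $i$'s $|\Sigma|$ estimates increasingly. Put $T=2m^3$, and call the estimates in positions $\lceil j|\Sigma|/T\rceil$, for $j\in[T]$, her \emph{levels}. The largest estimate is a level. Fewer than $|\Sigma|/T$ estimates lie below the first level, or strictly between two consecutive levels. Round each estimate up to the nearest level $\bar d_i^t(\sigma)$, and set
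\[
 x_s^{t+1}(\sigma)=\min_ig_{is}\bigl(\bar d_i^t(\sigma)\bigr).
\]

\begin{lemma}[Final estimates]\label{lem:estimates}
If $\sigma^*\in\Sigma$, then $d_i^m(\sigma^*)\ge u_i^*$ for all $i$. Fewer than $|\Sigma|/(2m)$ candidates $\sigma$ have $d_i^m(\sigma)>u_i^*$ for some $i$.
\end{lemma}
\begin{proof}
\emph{The true assignment.} We have $x^0(\sigma^*)\ge x^*$. If $x^t(\sigma^*)\ge x^*$, then the estimates of $\sigma^*$ are at least $u^*$, and so are their rounded values. By~\eqref{eq:marks}, $x^{t+1}(\sigma^*)\ge x^*$. Induction proves the first statement.

\emph{Rounding past the true utility.} Call $\sigma$ \emph{exceptional} if
\[
 d_i^t(\sigma)\le u_i^*<\bar d_i^t(\sigma)
\]
for some agent $i$ and round $t<m$. For fixed $i$ and $t$, all these estimates lie in the gap just below the first level exceeding $u_i^*$. Fewer than $m^2|\Sigma|/T=|\Sigma|/(2m)$ candidates are therefore exceptional.

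\emph{The other candidates.} Fix a candidate that is not exceptional, and put
\[
 Y_t=\{i:d_i^t(\sigma)>u_i^*\},\qquad Z_t=\{s:x_s^t(\sigma)>x_s^*\}.
\]
Since $f_{i,\sigma(i)}(x^*_{\sigma(i)})\le u_i^*$, the injection $\sigma$ maps $Y_t$ into $Z_t$.

A slot $s\in Z_{t+1}$ is trimmed in $x^*$. If agent $k$ demands it there, then
\[
 \bar d_k^t(\sigma)\ge f_{ks}\bigl(x_s^{t+1}(\sigma)\bigr)>f_{ks}(x_s^*)=u_k^*.
\]
As $\sigma$ is not exceptional, $k\in Y_t$. By (E2), either $Z_{t+1}$ is empty or $|Z_{t+1}|<|Y_t|$. Thus $|Y_{t+1}|\le\max\{|Y_t|-1,0\}$, and $Y_m$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
\emph{The test.} Put $q=\lfloor|\Sigma|/(2m)\rfloor+1$, and let $w_i$ be the $q$th largest of agent $i$'s final estimates. Lemma~\ref{lem:estimates} gives $w_i\le u_i^*$. Set $x_s=\min_ig_{is}(w_i)$, ask for all values at these sizes, and check (E1) and (E2). If both hold, return $x$ and an assignment.

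Otherwise $w\ne u^*$, by~\eqref{eq:marks}. Keep only the candidates with $d_i^m(\sigma)>w_i$ for some $i$. At most $m(q-1)\le|\Sigma|/2$ remain. They include $\sigma^*$, because $d_i^m(\sigma^*)\ge u_i^*\ge w_i$ for all $i$, and the last inequality is strict for some $i$. The pool never becomes empty, so there are at most $1+m\log_2p$ phases.

\emph{Queries.} A round asks for $mTp$ marks, one for each agent, level and slot. Every candidate's next size for a slot is one of the marks on that slot. Asking each agent for her value at every mark therefore supplies all the next estimates, using $m^2Tp$ queries. A phase costs $O(m^6p)$ queries, which proves the bound.
\end{proof}

\subsection{Topping up}

An agent can secure a given value by offering more intervals of that value than her group can trim.

\begin{proof}[Proof of Lemma~\ref{lem:topup}]
Put $a=|A|$ and process the agents $i\in A$ in turn. Write $u_k$ for the current utilities. Only agents in $A$ will change their intervals.

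\emph{New slots.} Let $F$ be the part of $H$ outside the current intervals of $A$. It is unallocated. It consists of at most $a+b$ intervals, each contained in one of the $b$ given intervals. Envy-freeness gives
\begin{equation}\label{eq:free}
 v_i(H)\le a\,u_i+v_i(F).
\end{equation}
If $v_i(F)=0$, nothing is needed for $i$. Otherwise put $\theta=v_i(F)/(2a+b)$. Cutting intervals of value $\theta$ to $i$ from each part of $F$ leaves less than $\theta$ in that part. More than $(2a+b)-(a+b)=a$ intervals can therefore be cut. Take $a+1$ of them.

Form a market for $A$ whose slots are these intervals and the $a$ current intervals of $A$. At size $t\in[0,1]$, a slot is the initial segment containing a fraction $t$ of agent $1$'s value of its interval. Run Trim and assign the segments, with utilities $u'_k$. Fewer than $a$ slots are trimmed, so one of the new slots is whole. Hence $u'_i\ge\theta$.

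\emph{No utility falls.} Let $Y=\{k\in A:u'_k<u_k\}$. The previous intervals of $Y$ must all be trimmed. An agent $j$ who demands one of these slots has $u'_j<u_j$, since she did not envy it when it was whole. Thus only the $|Y|$ agents in $Y$ demand these $|Y|$ trimmed slots. By (E2), $Y$ is empty. Now~\eqref{eq:free} gives $v_i(H)\le(3a+b)u'_i$, and later steps preserve this inequality.

\emph{Envy and cost.} There is no envy within $A$, by (E1). Its members do not envy the others, because no utility has fallen. Every new piece lies in a previous piece or in one of the $b$ given intervals, so the others do not envy $A$. There are at most $n$ calls to Trim. Each has at most $2n+1$ slots and uses $O(1)$ Robertson--Webb queries per market query. The total is $O(n^9\log n)$.
\end{proof}

\section{Query cost}\label{sec:cost}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For hungry agents, Theorem~\ref{thm:share} gives the required allocation. The ladder costs $(n/\eps)^{O(L)}$ queries. Trimming its market costs $O(n^7N\log N)$ market queries, hence $O(n^9\log n)$ Robertson--Webb queries. TopUp has the same bound. The total is $(n/\eps)^{O(L)}$, and~\eqref{eq:parameters} gives the stated bound on $L$.

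Every point used by the protocol is $0$, $1$ or the answer to a cut query. The protocol compares points but does no arithmetic on them; the reparametrisation in Section~\ref{sec:ladder} is used only in the analysis. Its searches range over sets whose sizes are bounded in terms of $n$ and $\eps$, and it handles values only by arithmetic and comparisons. Lemma~\ref{lem:zero} therefore extends it to all nonatomic valuations, at a further factor $O(n)$ in queries.
\end{proof}

\section{Further questions}\label{sec:questions}

The dependence of the exponent on $\eps$ comes only from the table. Can a ladder, or a substitute for one, be found with $f(\eps)\,n^{O(1)}$ queries for some function $f$? Running time is a separate matter. Our proof that the search succeeds uses a fixed point, and it gives no efficient way to carry out that search.

\appendix

\section{Valuations with zero-valued intervals}\label{app:zero}

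We use the standard device of an infinitesimal perturbation. The perturbation is chosen as the queries arrive, so that it agrees with whichever cut points the agents report. Aziz~\cite{Aziz} also allows arbitrary valid cut answers in his protocol.

\begin{lemma}[Removing hungriness]\label{lem:zero}
Suppose that a deterministic protocol has the following properties on every hungry profile of $n$ agents.
\begin{enumerate}[label=(\alph*)]
\item Its points are $0$, $1$ and cut answers. It uses them only in queries, in order comparisons and as output endpoints.
\item It handles values by field operations and comparisons, using fixed real constants.
\item It makes at most $Q$ queries and $R$ operations in total, and returns an envy-free allocation with all utilities at least $c$.
\end{enumerate}
Then $O(nQ)$ queries give the same guarantee for every nonatomic profile.
\end{lemma}
\begin{proof}
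Order the field $\mathbb R(\xi)$ of rational functions by their signs for small positive $\xi$. An element $y$ between $0$ and $1$ has a real limit $\st(y)$ as $\xi\to0^+$. Write $F_k(t)=v_k([0,t])$. We run the protocol with values in $\mathbb R(\xi)$.

\emph{Virtual points.} Keep an ordered list of virtual points. Each point $p$ has a position $\pi(p)\in[0,1]$ and a cumulative value $\widetilde F_k(p)\in\mathbb R(\xi)$ for every agent. Along the list, positions are nondecreasing and each $\widetilde F_k$ is strictly increasing. We also maintain
\[
 \st\bigl(\widetilde F_k(p)\bigr)=F_k(\pi(p)).
\]
Initially there are two points, with positions and cumulative values $0$ and $1$. Evaluations are answered by subtracting virtual cumulative values.

A cut query to agent $i$ asks for a point of some cumulative value $y$. If the list has one, return it. Otherwise $\widetilde F_i(p)<y<\widetilde F_i(p')$ for consecutive points $p,p'$. Ask the real query $\Cut_i(0,\st(y))$, and move its answer to the nearest point $t$ of $[\pi(p),\pi(p')]$. By monotonicity, $F_i(t)=\st(y)$. Insert a virtual point between $p$ and $p'$, with position $t$ and cumulative value $y$ for $i$.

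For each other agent $k$, evaluate $F_k(t)$, and put $a=\widetilde F_k(p)$ and $b=\widetilde F_k(p')$. Give the new point the value
\[
 \begin{cases}
 a+\xi(b-a)&\text{if }F_k(t)=\st(a),\\
 b-\xi(b-a)&\text{if }\st(a)<F_k(t)=\st(b),\\
 F_k(t)&\text{otherwise.}
 \end{cases}
\]
This lies strictly between $a$ and $b$ and has limit $F_k(t)$. The invariants are preserved at a cost of $O(n)$ real queries.

\emph{The simulation is a real run.} Consider any finite initial part of the simulation. Substitute a positive real number for $\xi$, small enough to preserve its comparisons, its nonzero divisors and the strict order of all cumulative values. Give the virtual points distinct increasing coordinates from $0$ to $1$, and interpolate the cumulative values linearly. The result is a hungry profile on which the protocol takes exactly the same steps. The simulation therefore makes only valid queries and stops within the bounds $Q$ and $R$.

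\emph{The output.} We may also choose $\xi$ to preserve the signs of the finitely many envy and utility comparisons for the output. These inequalities hold for the hungry profile, so they hold in $\mathbb R(\xi)$. Replace each output endpoint by its position. The intervals remain disjoint, and their real values are the limits of their virtual values. The weak inequalities survive this limit, giving exact envy-freeness and utility at least $c$.
\end{proof}

\end{document}
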